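\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\DeclareMathOperator{\dsecat}{\mathsf{dsecat}}
\DeclareMathOperator{\dcat}{\mathsf{dcat}}
\DeclareMathOperator{\dTC}{\mathsf{dTC}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\fam}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jauhari--Knudsen comparing the
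classical and distributional motion planning invariants of a group with the
topological complexities of four families of subgroups. Selecting the heaviest
atoms of a distributional section of a covering space produces ordinary local
sections of a second covering, whose points are finite subsets of the fibers
of the first. As a result, all four assertions of the theorem reduce to one
elementary formula for the sectional category of a covering. The argument
needs no explicit model of a classifying space and no bundle theory for spaces
of measures.
\end{abstract}

\title{Motion planning invariants and covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The category $\cat$ and the sequential topological complexities $\TC_r$ count
the continuous rules that are needed to plan motions in a space~\cite{Far,Rud}.
Their distributional counterparts $\dcat$ and $\dTC_r$ allow a single random
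rule and count its possible outcomes instead~\cite{DJ,KW1}. Applied to $BG$,
each of these gives an invariant of the group $G$. Jauhari and Knudsen compare
them with a number $\TC_\F$ attached to a family of subgroups $\F$
(Definition~\ref{def: tc}). Our purpose is to simplify the proof of their main
result~\cite[Thm.~1.1]{JK}.

\begin{theorem}[Jauhari--Knudsen]\label{thm: main}
For every discrete group $G$ and every $r>1$,
\begin{align*}
\dTC_r(G)&\geq \TC_{\Pm_r}(G^r), & \TC_r(G)&=\TC_{\D_r}(G^r),\\
\dcat(G)&\geq \TC_{\FIN}(G), & \cat(G)&=\TC_{\{1\}}(G),
\end{align*}
where $\Pm_r$, $\D_r$, and $\FIN$ are the permutational family, the diagonal
family, and the family of finite subgroups, as recalled in
Section~\ref{section: four}.
\end{theorem}

The two equalities go back to~\cite{FGLO,FO} and~\cite{EG}, respectively,
while the inequalities extend results of~\cite{Dr} and~\cite{KW1}. The proof
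in~\cite{JK} identifies a classifying space for each family, using L\"uck's
fixed point criterion. For the inequalities, it also relies on the homotopy
invariance of distributional sectional category and on a bundle structure for
fiberwise spaces of measures, both from~\cite{KW1}. For the equalities, it
relies on Schwarz's theorem on fiberwise joins, the equivariant Whitehead
theorem, and the Eilenberg--Ganea theorem.

We use none of these results. Instead, we obtain the inequalities by applying
the argument for the equalities to a different covering space. Given a group
$\Gamma$ and a $\Gamma$-set $S$, write
\[q_S:E\Gamma\times_\Gamma S\to B\Gamma\]
for the associated covering, $\fam{S}$ for the family generated by the trivial
subgroup and the stabilizers of points of $S$, and $S^\sharp$ for the
$\Gamma$-set of nonempty finite subsets of $S$.

\begin{theorem}\label{thm: coverings}
For every nonempty $\Gamma$-set $S$, we have
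\begin{enumerate}
\item $\secat(q_S)=\TC_{\fam{S}}(\Gamma)$, and
\item $\dsecat(q_S)\geq\secat(q_{S^\sharp})$.
\end{enumerate}
\end{theorem}

The reason for (2) is as follows. If a probability measure has at most $n+1$
atoms, then the decreasing list of their masses, continued by zeros, drops
strictly at one of $n+1$ places. Where it drops after the $k$th entry, the set
of the $k$ heaviest atoms is stable under perturbation, so it defines a local
section of $q_{S^\sharp}$. Theorem~\ref{thm: main} follows because its four
families are $\fam{S}$ and $\fam{S^\sharp}$ for $S=G^r/G$ and for $S=G$.

Several ingredients have earlier sources. Statement (1) is known in substance:
see~\cite[Thm.~1.1]{BCE} for connected coverings, \cite[\S7]{CLM} for a
version with general families, and~\cite{Es} for a formulation by invariant
open covers. Our direct proof of it combines the map to a join
from~\cite{Sch} with the usual proof that category is at most dimension. The
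passage from paths to coverings appears in~\cite{FGLO,FO,KW2,Dr}. Grouping the
largest terms of a partition of unity is a classical device, found for example
in~\cite[Lem.~5.9]{MS}, and here it takes over the role that barycentric
subdivision plays in~\cite{JK}. A related construction in~\cite{DJ,DG} divides
the base according to the number of atoms, but the resulting pieces need not be
open. Our contribution is the reduction (2), together with the description of
the permutational family as $\fam{S^\sharp}$.

\subsection*{Conventions}
Groups are discrete, and $\Gamma$-sets are discrete and nonempty. Spaces,
products, and mapping spaces are taken in the category of compactly generated
Hausdorff spaces. A $\Gamma$-complex is a $\Gamma$-CW complex, and $Z_n$
denotes the $n$-skeleton of $Z$. We write $B\Gamma$ for a CW complex of type
$K(\Gamma,1)$ and $E\Gamma$ for its universal cover. The minimum of the empty
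set is $\infty$. Apart from the background in
Section~\ref{section: background}, which is needed already to define
$\TC_\F$, we assume only elementary covering space theory and the
paracompactness of CW complexes.

\section{Families from actions}

In this section, we recall the invariant $\TC_\F$ and show that each family in
Theorem~\ref{thm: main} is generated by the stabilizers of an action on a set.

\subsection{Families and their complexity}\label{section: background}
A \emph{family} is a set of subgroups of $\Gamma$ closed under conjugation and
pairwise intersection. Every family $\F$ has a \emph{classifying space}
$E_\F(\Gamma)$. This is a $\Gamma$-complex with stabilizers in $\F$ that
receives a $\Gamma$-map, unique up to $\Gamma$-homotopy, from every
$\Gamma$-complex with stabilizers in $\F$~\cite[\S1]{Lu}. For the family
$\{1\}$, one may take $E\Gamma$. By equivariant cellular approximation, any
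$\Gamma$-map of $\Gamma$-complexes is $\Gamma$-homotopic to one carrying each
$n$-skeleton into the $n$-skeleton~\cite[Thm.~II.2.1]{tD}. The following
definition from~\cite{JK} is therefore independent of choices.

\begin{definition}\label{def: tc}
The number $\TC_\F(\Gamma)$ is the least $n\geq0$ for which there is a
$\Gamma$-map $E\Gamma\to E_\F(\Gamma)_n$.
\end{definition}

Since a conjugate of a stabilizer is a stabilizer, the family $\fam{S}$
consists of the trivial subgroup and the pointwise stabilizers of nonempty
finite subsets of $S$. In particular, every member of $\fam S$ fixes a point
of $S$.

\subsection{The four families}\label{section: four}
Let $S_1$ be the set $G$ with the action of $G$ by left translation. For
$r>1$, let $S_r$ be the set $G^{r-1}$ with the action of
$G^r=G\times G^{r-1}$ given by
\[(g,h)\cdot x=\widehat g\,x\,h^{-1},\qquad \widehat g=(g,\dots,g)\in G^{r-1}.\]
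This action is transitive, and the stabilizer of the identity is the diagonal
subgroup, so $S_r\cong G^r/G$.

The \emph{diagonal family} $\D_r$ is generated by the trivial and diagonal
subgroups of $G^r$. The permutational family is defined in~\cite[\S3.1]{JK} as
follows. For a permutation $\sigma$ of a nonempty finite set
$T\subseteq G^{r-1}$, consider those $g\in G$ such that
\begin{equation}\label{eq: type}
\sigma(x)\sigma(y)^{-1}\widehat g=\widehat g\,xy^{-1}
\quad\text{for all }x,y\in T.
\end{equation}
This condition says exactly that $\sigma(x)^{-1}\widehat gx$ is independent of
$x\in T$, and $\Delta(T,\sigma)$ is the set of the resulting pairs
$(g,\sigma(x)^{-1}\widehat gx)$. For a partition $\alpha$ of $T$, the set
$\Delta(T,\Sigma_\alpha)$ is the union of the $\Delta(T,\sigma)$ over all
$\sigma$ preserving each block of $\alpha$. The \emph{permutational family}
$\Pm_r$ consists of the trivial subgroup and the sets
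$\Delta(T,\Sigma_\alpha)$.

\begin{proposition}\label{prop: families}
We have $\{1\}=\fam{S_1}$ and $\FIN=\fam{S_1^\sharp}$. For $r>1$, we have
$\D_r=\fam{S_r}$ and $\Pm_r=\fam{S_r^\sharp}$. In particular, $\Pm_r$ is a
family of subgroups.
\end{proposition}

\begin{proof}
The first and third equalities are immediate. For the second, the stabilizer
of a finite subset $A\subseteq G$ containing $a$ lies in the finite set
$Aa^{-1}$, and every finite subgroup is its own stabilizer.

For the fourth, a pair $(g,h)$ lies in $\Delta(T,\sigma)$ if and only if
$h=\sigma(x)^{-1}\widehat gx$ for all $x\in T$, that is, if and only if it
acts on $T$ as $\sigma$ (compare~\cite[Lem.~3.11]{JK}). Thus
$\Delta(T,\Sigma_\alpha)$ is the intersection of the stabilizers of the blocks
of $\alpha$, and it belongs to $\fam{S_r^\sharp}$. Conversely, given
$A_1,\dots,A_m\in S_r^\sharp$, partition their union $T$ by placing two points
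in the same block when they belong to the same sets $A_i$. The blocks are
formed from the $A_i$ by intersections and differences, and each $A_i$ is a
union of blocks. For this partition $\alpha$, the intersection of the
stabilizers of the $A_i$ is therefore $\Delta(T,\Sigma_\alpha)$.
\end{proof}

\section{The associated coverings}

This section contains the proof of Theorem~\ref{thm: coverings}. We fix a
group $\Gamma$ and a $\Gamma$-set $S$ throughout.

\subsection{Sectional categories}\label{section: secat}
The \emph{sectional category} $\secat(p)$ of a map $p:X\to B$ is the least $n$
such that $B$ is covered by $n+1$ open sets, over each of which $p$ has a
section.

As in~\cite{KW1,JK}, the finitely supported probability measures on $X$ are
topologized as a quotient of $\bigsqcup_{m>0} X^m\times\Delta^{m-1}$, by the
map $(x,t)\mapsto\sum_i t_i\delta_{x_i}$. It is immediate from this definition
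that pushing forward along a continuous map is continuous, and that
$\mu\mapsto\int\varphi\,d\mu$ is continuous for every continuous
$\varphi:X\to[0,1]$. The \emph{distributional sectional category}
$\dsecat(p)$ is the least $n$ for which there is a continuous assignment
$b\mapsto\mu_b$, where $\mu_b$ is a probability measure supported on at most
$n+1$ points of $p^{-1}(b)$.

\subsection{Coverings and classifying spaces}
Call a $\Gamma$-space \emph{$n$-labeled} if it is covered by $n+1$ invariant
open sets, each admitting a $\Gamma$-map to $S$. If $U\subseteq B\Gamma$ is
open with preimage $\widetilde U\subseteq E\Gamma$, then $\Gamma$-maps
$\lambda:\widetilde U\to S$ correspond to sections $[x]\mapsto[x,\lambda(x)]$
of $q_S$ over $U$. Hence $\secat(q_S)\leq n$ if and only if $E\Gamma$ is
$n$-labeled.

\begin{proof}[Proof of Theorem~\ref{thm: coverings}(1)]
Write $Z=E_{\fam S}(\Gamma)$. We must show that $E\Gamma$ is $n$-labeled if
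and only if it admits a $\Gamma$-map to $Z_n$.

Suppose that $U_0,\dots,U_n$ is an open cover of $B\Gamma$ with $\Gamma$-maps
$\lambda_i:\widetilde U_i\to S$. Choose a partition of unity $t_0,\dots,t_n$
with $\operatorname{supp}(t_i)\subseteq U_i$, and pull it back to $E\Gamma$.
Let $J$ be the join of $n+1$ copies of $S$, that is, the simplicial complex
whose simplices contain at most one vertex from each copy. The formula
\[x\longmapsto t_0(x)\lambda_0(x)+\dots+t_n(x)\lambda_n(x),\]
with the $i$th term in the $i$th copy, defines a $\Gamma$-map $E\Gamma\to J$.
It is continuous because, near any point and for each $i$, either $t_i$
vanishes or $\lambda_i$ is defined and constant. An element of $\Gamma$
preserving a simplex of $J$ fixes its vertices, as these lie in different
copies of $S$. So $J$ is an $n$-dimensional $\Gamma$-complex with stabilizers
in $\fam S$. It therefore maps equivariantly to $Z$, and to $Z_n$ by cellular
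approximation.

For the converse, labelings pull back along $\Gamma$-maps, so it suffices to
show that $Z_n$ is $n$-labeled. The invariant open set
$Z_n\setminus Z_{n-1}\subseteq Z_n$ is a disjoint union of spaces
$\Gamma/H\times\operatorname{int}D^n$ with $H\in\fam S$. Each such $H$ fixes a
point of $S$, so this set admits a $\Gamma$-map to $S$. This settles the case
$n=0$. For $n>0$, the complement in $Z_n$ of the centers of the $n$-cells is
an invariant open set that retracts radially and equivariantly onto $Z_{n-1}$.
It is thus $(n-1)$-labeled by induction, and together with
$Z_n\setminus Z_{n-1}$ it covers $Z_n$.
\end{proof}

\subsection{The heaviest atoms}
A point $[x,T]$ in the fiber of $q_{S^\sharp}$ over $b$ is the same thing as a
nonempty finite subset $\{[x,s]\mid s\in T\}$ of the fiber of $q_S$ over $b$.

\begin{proof}[Proof of Theorem~\ref{thm: coverings}(2)]
Let $b\mapsto\mu_b$ witness that $\dsecat(q_S)\leq n$. List the masses of the
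atoms of $\mu_b$ as $w_1(b)\geq w_2(b)\geq\cdots$, continuing with zeros, and
set
\[U_k=\{b\in B\Gamma\mid w_k(b)>w_{k+1}(b)\},\qquad 1\leq k\leq n+1.\]
These sets cover $B\Gamma$, since $w_1>0=w_{n+2}$. For $b\in U_k$, the set
$T_k(b)$ of the $k$ heaviest atoms of $\mu_b$ is a well-defined point of the
fiber of $q_{S^\sharp}$ over $b$. It remains to check that $U_k$ is open and
that $T_k$ is continuous.

Fix $b_0\in U_k$. A section of $E\Gamma\to B\Gamma$ over an open neighborhood
$V$ of $b_0$ identifies the two coverings over $V$ with $V\times S$ and
$V\times S^\sharp$, and it makes $\mu_b$ a measure on $S$ for $b\in V$. For
any $A\subseteq S$, the function $b\mapsto\mu_b(A)$ is continuous at $b_0$. To
see this, take a continuous $\psi:B\Gamma\to[0,1]$ that is supported in $V$
and equals $1$ near $b_0$. The function equal to $\psi\circ q_S$ on
$V\times A$ and to $0$ elsewhere is continuous, and its integral against
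$\mu_b$ is $\mu_b(A)$ for $b$ near $b_0$.

Now let $A$ be the support of $\mu_{b_0}$, put $T=T_k(b_0)$, and choose $c$
with $w_{k+1}(b_0)<c<w_k(b_0)$. The finitely many strict inequalities
\[
\mu_b(s)>c\ \ (s\in T),\qquad
\mu_b(s)<c\ \ (s\in A\setminus T),\qquad
\mu_b(S\setminus A)<c
\]
hold at $b_0$, hence on a neighborhood of $b_0$. On this neighborhood, $T$ is
exactly the set of atoms of mass greater than $c$, so $b\in U_k$ and
$T_k(b)=T$.
\end{proof}

\section{Paths and coverings}

We finish by comparing the path spaces that define the motion planning
invariants with the coverings $q_{S_r}$. We take $(BG)^r$ and $(EG)^r$ as
$B(G^r)$ and $E(G^r)$.

\subsection{Replacing the path space}
Let $X_1$ be the space of paths in $BG$ starting at a basepoint, and let
$\pi_1:X_1\to BG$ be evaluation at $1$.\footnote{The basepoint condition is
implicit in~\cite{JK}; we follow~\cite{KW1}.} For $r>1$, let $X_r$ be the
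space of all paths in $BG$, and let $\pi_r:X_r\to (BG)^r$ be evaluation at the
times $\tau_i=\frac{i-1}{r-1}$ for $1\leq i\leq r$. By definition,
\begin{align*}
\cat(G)&=\secat(\pi_1), & \TC_r(G)&=\secat(\pi_r),\\
\dcat(G)&=\dsecat(\pi_1), & \dTC_r(G)&=\dsecat(\pi_r).
\end{align*}

\begin{lemma}\label{lem: paths}
For every $r\geq1$, we have $\secat(\pi_r)=\secat(q_{S_r})$ and
$\dsecat(\pi_r)=\dsecat(q_{S_r})$.
\end{lemma}

\begin{proof}
Local sections and measures both push forward along maps over the base, so it
is enough to give a map over $(BG)^r$ in each direction between the two total
spaces.

For $r=1$, the covering is $EG\to BG$. The map $\pi_1$ is nullhomotopic, so it
lifts to $EG$. A contraction of $EG$ to a point above the basepoint projects
to a map $EG\to X_1$ over $BG$.

For $r>1$, the covering is $(EG)^r/G\to(BG)^r$, where $G$ acts diagonally. The
homotopy $(\gamma,u)\mapsto(\gamma(u\tau_1),\dots,\gamma(u\tau_r))$ ends at
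$\pi_r$ and begins at $\gamma\mapsto(\gamma(0),\dots,\gamma(0))$. The latter
map lifts by way of the diagonal $BG=EG/G\to(EG)^r/G$, so $\pi_r$ lifts as
well. In the other direction, the $r$ projections $(EG)^r\to EG$ are $G$-maps
from a free $G$-complex, so they are all $G$-homotopic. Concatenating
homotopies gives a $G$-map $(EG)^r\times[0,1]\to EG$ that is the $i$th
projection at time $\tau_i$. Passing to orbits and taking the adjoint, we
obtain a map $(EG)^r/G\to X_r$ over $(BG)^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}
For every $r\geq1$, Lemma~\ref{lem: paths} and Theorem~\ref{thm: coverings}
give
\begin{align*}
\secat(\pi_r)&=\secat(q_{S_r})=\TC_{\fam{S_r}}(G^r),\\
\dsecat(\pi_r)&=\dsecat(q_{S_r})\geq\secat(q_{S_r^\sharp})
=\TC_{\fam{S_r^\sharp}}(G^r).
\end{align*}
By Proposition~\ref{prop: families}, these are the assertions about $\cat$ and
$\dcat$ when $r=1$, and the assertions about $\TC_r$ and $\dTC_r$ when
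$r>1$.\qed

\begin{remark}
The proof of Theorem~\ref{thm: coverings}(2) uses only that
$b\mapsto\int\varphi\,d\mu_b$ is continuous for every continuous $\varphi$
with values in $[0,1]$. This property is preserved by pushing forward, and it
also follows from continuity in the L\'evy--Prokhorov metric. When $BG$ is
metrizable, the two inequalities of Theorem~\ref{thm: main} therefore hold as
well for the invariants defined with that metric in~\cite{DJ}.
\end{remark}

\bigskip
{\footnotesize
\noindent\textit{2020 Mathematics Subject Classification.}
Primary 55M30; Secondary 55P91, 55R35, 57M10.

\noindent\textit{Key words and phrases.}
Distributional topological complexity, sectional category, covering space,
family of subgroups.\par}

\end{document}
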